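\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Three-term expansion of the threshold of range-$k$ directed percolation on a square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that directed bond percolation on a square lattice with $k$ outgoing bonds per site has a threshold obeying $kp_c=1+\theta k^{-2/3}+b/k+O(k^{-4/3}\log^4k)$. Here $\theta$ is a positive constant and $b\approx-1.2606$ is given by an explicit integral. This disproves the conjecture that $p_c$ is exactly inverse in the coordination number.
\end{abstract}

\maketitle

Directed percolation (DP) is the basic lattice model of an activity that can either spread or die out, such as an epidemic without immunity \cite{Hin}. Bonds are open with probability $p$, and the activity can persist forever once $p$ exceeds a threshold $p_c$.

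In $1+1$ dimensions, series expansions give $p_c\approx0.6447$ for two bonds per site \cite{Jen}. Soares, Andrade and Herrmann \cite{SAH} simulated lattices with $k\le15$ bonds per site. They found $p_c\approx1.3/k$ for even $k$ and $p_c\approx0.9/(k-1)$ for odd $k$, and conjectured that the inverse law is exact. The closest rigorous results concern related models. For the one-dimensional contact process of range $k$, Bramson, Durrett and Swindle \cite{BDS} showed that the critical rate exceeds its mean-field value by an amount of order $k^{-2/3}$. On this scale the process converges to a stochastic equation with a phase transition \cite{MT}, and spatial epidemics have the same scaling \cite{Lal}. Durrett and Perkins \cite{DP} found the constant in the leading correction for the contact process in $d\ge2$ space dimensions. For DP with $d>4$ and step distribution $D$, van der Hofstad and Sakai \cite{HS} proved that the leading correction is $\frac12\sum_{n\ge2}D^{*2n}(0)$, a sum which diverges for $d=1$. Here we show that for $d=1$ the leading correction has a limiting amplitude, and we calculate the next correction exactly.

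The sites of row $t$ are the points of $\mathbb Z+t(k-1)/2$. Each has a bond to the $k$ nearest sites of row $t+1$, and bonds are open independently with probability $p$. Even $k$ gives model~I of Ref.~\cite{SAH} and odd $k$ gives model~II.

\medskip\noindent\textbf{Theorem.} \emph{There is a constant $\theta>0$ such that, as $k\to\infty$,}
\begin{equation}\label{main}
kp_c=1+\theta k^{-2/3}+\frac bk+O(k^{-4/3}\log^4k),
\end{equation}
\emph{where}
\begin{equation}\label{b}
b=b_0-\frac12,\qquad b_0=\frac1\pi\int_0^\infty\Big(\frac{\sin^2u}{u^2-\sin^2u}-\frac3{u^2}\Big)du .
\end{equation}

Our method is to convert a lattice of range $k$, one row at a time, into a lattice of range about $N^{3/2}k$ with $N$ times as many rows. This is a replacement scheme of Lindeberg type. As in Aizenman and Grimmett \cite{AG}, we compare the effect of each replacement with that of a change of $p$. The ratio of the two effects can be calculated, although neither effect is known separately.

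Put $\tau=k^{-2/3}$. Throughout, $k$ is large, and $C$ and the constants in $O(\cdot)$ do not depend on $k$. Let $q_n$ be the probability of an open path of $n$ bonds from a given site. We use Russo's formula, the inequalities of Harris and Hoeffding, and three other standard facts.

(i) A sum of $j$ centered steps, each uniform on $k$ consecutive lattice points, has a symmetric unimodal law with atoms at most $C/(k\sqrt j)$. For large $j$ its atoms within distance $O(k\sqrt j)$ are of that order, by unimodality and the central limit theorem.

(ii) A branching process with binomial$(k,p)$ offspring and $kp=1+O(\tau)$ survives $j\le C/\tau$ generations with probability $O(1/j)$.

(iii) Suppose that a good block produces both of its successors with probability close enough to one, through events with a fixed range of dependence. Then an infinite chain of good blocks has positive probability \cite{Ten,LSS}.

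We first need two rough bounds. The first uses a block argument of the kind found in Refs.~\cite{BDS,Qiu}.

\begin{lemma}\label{rough}
$1\le kp_c\le1+C\tau$.
\end{lemma}
\begin{pf}
The mean number of open paths of length $n$ is $(kp)^n$, which gives the lower bound. For the upper bound take $n=\lfloor\vartheta k^{2/3}\rfloor$, $Q=\lfloor k^{2/3}\rfloor$, $kp=1+L/n$ and $I_j=k\sqrt n\,[2j-1,2j+1)$, with $\vartheta<1$. Start a branching random walk from any $Q$ sites of $I_0$. Each particle has a child at each of its $k$ neighbors independently with probability $p$, and particles beyond distance $4k\sqrt n$ from the origin are killed. By the invariance principle we can fix $L$, independently of $\vartheta$, so that generation $n$ has on average at least $4Q$ particles in each of $I_{\pm1}$. These two numbers have variance at most $CQn\le C\vartheta Q^2$.

We recover DP in this strip by keeping one particle at each multiply occupied site and deleting the others with their descendants. By (i), the mean number of pairs sharing a site in generation $j$ is at most
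\[
\frac{CQ^2}{k\sqrt j}+\sum_{i=1}^j\frac{CQ}{k\sqrt i}.
\]
The first term counts unrelated pairs, and the second counts pairs whose lines split $i$ generations earlier. Hence generation $n$ loses on average at most $C(Q^2\sqrt n+Qn^{3/2})/k\le C\sqrt\vartheta\,Q$ particles. With probability $1-O(\sqrt\vartheta)$, at least $Q$ sites are reached in each of $I_{\pm1}$. Choose $\vartheta$ small and apply (iii).
\end{pf}

The second bound limits the correlation time. It is a quantitative form of Durrett's edge-speed construction \cite{Dur}, with extra bonds opened to join crossing paths. Its size will enter only through a double logarithm.

\begin{lemma}\label{decay}
At $p=p_c-3k^{-3}$ we have $q_t\le4\exp(-te^{-k^{23}})$ for all $t$.
\end{lemma}
\begin{pf}
Put $\delta=k^{-3}$, $\epsilon=k^{-10}$ and $M=k^{42}$. Let $r_n$ be the rightmost site of row $n$ reached from the half-line $(-\infty,0]$ of row $0$. Refilling the half-line every $\ell$ rows bounds $(r_{j\ell})_j$ by the partial sums of independent copies of $r_\ell$. Thus $v_n=\E r_n^+/n\in[0,k]$ is nonincreasing along the powers of $M$.

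We claim that at $p=p_c-2\delta$ we have $v_n\le\delta/2$ for $n=M^{k^{21}+1}$. Suppose not. Then some power $\ell\ge M$ of $M$ has $v:=v_\ell>\delta/2$ and $v_H\ge v-\epsilon^2$, where $H=M\ell$. Doob's inequality gives
\[
\E\max_{t\le H}(r_t^+-vt)\le Ck\ell\sqrt M=C\epsilon^2H,
\]
and therefore also $\E(vH-r_H^+)^+\le C\epsilon^2H$. So with probability $1-O(\epsilon)$ an open path ends in $[vH-\epsilon H,\infty)$ and stays to the left of $vt+\epsilon H$. Apply the same maximal bound to paths run backwards from that half-line. It shows that, with probability $1-O(\epsilon)$, the path stays within $2\epsilon H$ of $vt$. By symmetry, any tube of slope $\pm v$, half-width $3\epsilon H$ and duration $3H/4$ is traversed by an open path with probability $1-O(\epsilon)$.

Let $H_0=H/4$ and place nodes at $(ivH_0,jH_0)$, $i,j\in\mathbb Z$. Through each node draw two bundles of slopes $\pm v$, lasting from time $(j-\frac12)H_0$ to $(j+\frac52)H_0$. A bundle consists of $k^5$ disjoint parallel tubes and has width $O(k^{-5}H)=o(vH_0)$. With probability $1-O(k^{-5})$ all its tubes are traversed, and we then select one path in each by a fixed rule.

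The bundle of slope $\pm v$ at $(i,j)$ crosses the opposite bundles at $(i\pm a,j+a)$, $a=1,2$. Where two paths exchange order between consecutive rows, the lattice has a bond from either one to the other, because the allowed steps form an interval. Now give every bond an extra independent chance $\delta$ to be open. Except with probability $k^5(1-\delta)^{k^5}$, every path of the later bundle is entered from the earlier bundle. This happens within time $H_0/4$ of the crossing node. Two successive crossings, with $a=1,2$ in either order, lead from $(i,j)$ to $(i\pm1,j+3)$ and restore the slope. By (iii) there is percolation at $p_c-\delta$. This contradiction proves the claim.

Next raise $p$ by $\delta$ on the bonds leaving a single row $t<n$. With probability $\delta$ this opens the rightmost bond from $r_t$. Its endpoint $y$ lies to the right of all other reached sites of its row. The resulting gain in $r_n$ is at least the gain from replacing $(-\infty,y-1]$ by $(-\infty,y]$, whose mean is $1$. Doing this in every row shows that $\E r_n\le\delta n/2-\delta n\le-1$ at $p=p_c-3\delta$. We work at this $p$ from now on.

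If $q_n\le1/(2kn)$, a site reaches on average at most $1/2$ sites of row $n$, so $q_{jn}\le2^{-j}$. Otherwise, starting points spaced by $kn$ give $\Pp(r_n<-ikn)\le(1-1/(2kn))^i$, so $\E r_n^2\le C(kn)^4$. Since $r_n\le kn$, it follows that $\E e^{sr_n}\le e^{-s/2}$ when $s$ is a small multiple of $(kn)^{-4}$. By reflection symmetry, $q_{jn}\le2\Pp(r_{jn}\ge0)\le2e^{-js/2}$. As $n\le e^{k^{22}}$, the lemma follows in both cases.
\end{pf}

We now set up the comparison. A bond of \emph{intensity} $j$ is open with probability $1-e^{-j}$. Fix $N\in\{2,3\}$, an integer $k'$ with $|k'-N^{3/2}k|\le6$, and $\lambda,\lambda'=1+O(\tau)$. Lattice $A$ has range $k$ and intensities $\lambda/k$. Lattice $B$ has range $k'$ and intensities $\lambda'/k'$.

Rescale space so that the sites of a row are adjacent intervals, called cells. Their length is $h=1/k$ in $A$ and $h'$ in $B$, where
\[
Nh'^2(k'^2-1)=h^2(k^2-1),\qquad \nu:=\sqrt{h/h'}=N+O(1/k).
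\]
Let $D$ and $D'$ be the rescaled step distributions. Juxtaposition of kernels and functions on $\mathbb R$ means convolution, and a dot means a pointwise product. By the choice of $h'$, the kernels $D$ and $D'^N$ have equal variance. With $U_h$ the uniform density on $[-h/2,h/2]$, put
\[
V=U_h^5U_{h'}^5,\qquad V_{s,t}=VD^sD'^t,\qquad K=V_{2,0}.
\]
The density $K$ has bounded support and a bounded derivative. We also fix
\[
m=\Big\lfloor\frac1{\tau\log^2k}\Big\rfloor,\qquad T=\lceil e^{k^{24}}\rceil,\qquad R=2^Jm,\qquad\varepsilon=e^{-\tau R\log k},\qquad\mathcal E=\tau^2\log^4k,
\]
where the integer $J=O(\log k)$ is chosen so that $\log T\le\tau R<2\log T$.

For $2R\le n\le T-2R$, the $n$th \emph{hybrid} lattice has the rows
\[
A_n,\dots,A_1,A_0,\ B_0,B_1,\dots,B_{N(T-n)}
\]
in this order. The source is the origin of the first row. The sink is the whole last row, placed in the same way for every $n$. Cells $I$ of $A_0$ and $I'$ of $B_0$ are joined with intensity
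\begin{equation}\label{join}
\frac\nu h\int_I\int_{I'}K(y-x)\,dy\,dx .
\end{equation}
Let $P_n$ be the probability of an open path from source to sink.

\begin{lemma}\label{compare}
Let $\Delta=N(\log\lambda'-b_0/k')-(\log\lambda-b_0/k)$. There is a constant $C_1$ such that $P_n\ge P_{n+1}-\varepsilon$ if $\Delta\ge C_1\mathcal E$, and $P_n\le P_{n+1}+\varepsilon$ if $\Delta\le-C_1\mathcal E$.
\end{lemma}

To prove this we interpolate with a parameter $c\in[0,1]$. Multiply the intensities from $A_0$ to $B_0$ by $c$. Add a further row $*$ of lattice $A$ after $A_0$, multiply its incoming intensities by $1+c$, and join it to $B_N$ by rule (\ref{join}). Retain each site of $*$ independently with probability
\[
\kappa=\frac{1-c}{1+c}\Big(1+\frac{\gamma c}k\Big),
\]
where $\gamma=O(1)$ will be chosen later. The connection probability $P(c)$ has $P(1)=P_n$ and $P(0)=P_{n+1}$. The weights are chosen so that the leading nonlinear terms of $P'(c)$ cancel. The next four lemmas prepare the calculation of this derivative, and all estimates are uniform in $c$ and $n$.

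Let $\xi$ be the set of sites reached from the source, and $\eta$ the set of sites that reach the sink. Let $\mathcal N$ be the event that source and sink are not connected. We write $\xi_s$ for the indicator of $\xi$ in $A_s$ and $\eta_t$ for that of $\eta$ in $B_t$, as step functions on $\mathbb R$. For a random function $F$ define
\[
\av F=\frac\nu h\int\E[F(x);\mathcal N]\,dx .
\]
Set
\[
G_{s,t}(z)=\av{\xi_s(x)\cdot\eta_t(x+z)},\qquad g_0=\av{KD\xi_0\cdot\eta_N},\qquad g=g_0+\varepsilon .
\]
A \emph{local density} is $1/k$ times the number of sites of $\xi$, or of $\eta$, in an interval of bounded length of one row. The letter $\rho$ denotes a local density, or a positive combination of local densities with bounded total weight. All rows used below are more than $1/\tau$ steps from both source and sink.

\begin{lemma}\label{density}
Condition on $\mathcal N$ and on a bounded number of events of the form $x\in\xi$ or $y\in\eta$. Then a local density has mean $O(\tau)$, and a product of two has mean $O(\tau^2)$.
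\end{lemma}
\begin{pf}
Condition further on the first open path, in a fixed order, that realizes each connection. Let $\Gamma$ be the union of these paths. The conditioning says that $\Gamma$ is open and that a decreasing event occurs for the other variables. By Harris' inequality, dropping this decreasing event can only increase the mean of a local density.

Let $n_0=\lfloor1/\tau\rfloor$. A site of $\xi$ lies on $\Gamma$, or is reached from $\Gamma$ in at most $n_0$ steps, or ends an open path of $n_0$ bonds that avoids $\Gamma$. Now $\Gamma$ has $O(1)$ sites per row. By (i), the mean number of open paths of $i\le n_0$ bonds from a site into a bounded interval is $O(i^{-1/2})$. By (ii), the last alternative has probability $O(\tau)$. Both bounds hold across the junction: there are at most two routes, their exceptional steps have bounded length and total intensity, and we apply (i) or (ii) to the longer homogeneous stretch. The mean is therefore at most
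\[
\frac Ck\Big(1+\sum_{i\le n_0}i^{-1/2}\Big)+C\tau=O(\tau).
\]
The argument for $\eta$ is the same. For a product, expand the first factor over sites and add each site in turn to the conditioning.
\end{pf}

Fix a row other than $*$, and condition on $\mathcal N$ and on all variables not touching that row. This fixes $\xi$ on earlier rows and $\eta$ on later rows. For a site $x$ of the row, let $\alpha$ be the total intensity of its bonds from $\xi$, and $\beta$ that of its bonds to $\eta$. Both are bounded and $O(\rho)$. The sites of the row are now independent. They lie in $\xi$, in $\eta$, or in neither, with relative weights $e^\alpha-1$, $e^\beta-1$ and $1$. The conditional probabilities are thus
\begin{equation}\label{row}
\begin{split}
\Pp(x\in\xi)&=\alpha-\tfrac12\alpha^2-\alpha\beta+O(\alpha\rho^2),\\
\Pp(x\in\eta)&=\beta-\tfrac12\beta^2-\alpha\beta+O(\beta\rho^2).
\end{split}
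\end{equation}
In $A_s$ we have $\alpha=\lambda D\xi_{s+1}$, and in $B_t$ we have $\beta=\lambda'D'\eta_{t+1}$. Lemma~\ref{density} therefore gives, pointwise,
\begin{equation}\label{heat}
G_{s,t}=e^{O(\tau)}DG_{s+1,t}=e^{O(\tau)}D'G_{s,t+1}.
\end{equation}
The same relations hold for $G+\varepsilon$.

The next lemma is a Harnack inequality for these equations. Its dyadic argument is a random-walk analogue of the velocity bound for action-minimizing paths of Khanin, Khmelev and Sobolevskii \cite{KKS}.

\begin{lemma}\label{harnack}
There is a constant $C_0$ such that $G_{s,t}\le Cg\,w$ for $s,t\le3m$, where $w(z)=e^{C_0|z|/\sqrt m}$.
\end{lemma}
\begin{pf}
Fix $s,t,z$ and put $u_j=G_{s,t+j}+\varepsilon$. Since $G\le CkT$, we have $\varepsilon\le u_j\le1/\varepsilon$. By (\ref{heat}), $u_j=e^{f_j}\cdot D'u_{j+1}$ with $|f_j|\le C\tau$. Let $S$ be the walk with steps $D'$. Then
\[
\exp\Big(\sum_{j<R}f_j(z+S_j)\Big)\frac{u_R(z+S_R)}{u_0(z)}
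\]
is the density of a probability measure $\mathbb Q$ on its paths. This density is at most $e^{C\tau R}\varepsilon^{-2}$. By Hoeffding's inequality,
\[
\mathbb Q(|S_R|>R\sqrt\tau\log k)\le2e^{C\tau R}\varepsilon^{-2}e^{-2\tau R\log^2k}\le\tfrac14 .
\]

Let $r=2^im<R$. Given $S_{2r}$, the first $2r$ steps have a $\mathbb Q$-density at most $e^{C\tau r}$ relative to the random-walk bridge. The bridge is invariant under exchanging steps $j$ and $j+r$, separately for each $j\le r$. Hoeffding's inequality for these exchanges bounds its probability of $|S_r-S_{2r}/2|>y\sqrt r$ by $2e^{-2y^2}$. Taking $y=C\sqrt{\tau r}+i+2$, we find that
\[
\Big|\frac{S_r}r-\frac{S_{2r}}{2r}\Big|\le C\sqrt\tau+\frac{i+2}{\sqrt r}
\]
except with $\mathbb Q$-probability $2e^{-2(i+2)^2}$. Sum over the $J=O(\log k)$ values of $i$ and use $\sqrt\tau\log k\le m^{-1/2}$. This gives $\mathbb Q(|S_m|\le C\sqrt m)\ge1/2$. Hence, by (i),
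\[
u_0(z)\le C\,\E[u_m(z+S_m);|S_m|\le C\sqrt m]\le\frac C{\sqrt m}\int_{|y-z|\le C\sqrt m}u_m(y)\,dy .
\]
Here a sum with mesh $h'$ over an interval lies between $1/h'$ times the integrals over a slightly shorter and a slightly longer interval, because $\eta$ is constant on cells.

Conversely, (\ref{heat}) gives $G_{0,N}+\varepsilon\ge C^{-1}D^sD'^{t+m-N}u_m$. The lower bound in (i) then yields $u_0(z)\le C(G_{0,N}(z')+\varepsilon)$ whenever $|z-z'|\le\sqrt m$. Iterate this inequality towards the origin and average the last point against $KD$.
\end{pf}

For a signed measure put $\|\mu\|=\int w\,d|\mu|$. This norm is submultiplicative under convolution. For a function put also $[\mu]=\|\mu\|+\|\partial\mu\|$. Lemmas~\ref{density} and~\ref{harnack} give our basic error bound: for $s,t\le3m$ and positive measures $\mu,\chi$,
\begin{equation}\label{err}
\av{\mu\xi_s\cdot\chi\eta_t\cdot\rho^j}\le C\tau^j\|\mu\|\,\|\chi\|\,g\qquad(j=0,1,2).
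\end{equation}
The positions of the local densities here may depend on the integration variables.

We need some bounds on the kernels. For $1\le s+t\le10m$ and $r\le\min(5,\max(s,t))$,
\begin{equation}\label{ker}
\|\partial^rV_{s,t}\|\le C(s+t)^{-r/2},\qquad(|z|+\sqrt{s+t})\,V_{s,t}(z)\le C .
\end{equation}
Indeed, $\|D^s\|\le C$ by Hoeffding's inequality. The density $U_hD^s$ is symmetric and unimodal with height $O(s^{-1/2})$. Integration by parts on each half-line therefore gives $\|\partial(U_hD^s)\|\le Cs^{-1/2}$, and likewise for $U_{h'}D'^t$. Splitting the larger power into $r$ nearly equal parts proves the first bound. The second follows from the case $r=1$ and the fact that convolution preserves symmetric unimodality.

If $|s-s'|+|t-t'|\le10$ and $s'+t'\ge1$, then
\begin{equation}\label{diff}
[V_{s,t}-V_{s',t'}]\le
\begin{cases}
C(s+t)^{-1}&\text{always},\\
C(s+t)^{-2}&\text{if }s+t/N=s'+t'/N .
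\end{cases}
\end{equation}
For bounded $s+t$ this follows from (\ref{ker}). Otherwise factor out $V_{\min(s,s'),\min(t,t')}$. What remains is an even measure of bounded support and total mass zero, whose second moment also vanishes in the second case. Taylor's formula and (\ref{ker}) give (\ref{diff}). With $w$ replaced by $1$, both (\ref{ker}) and (\ref{diff}) hold with no upper limit on $s+t$.

\begin{lemma}\label{regular}
If $\chi=V_{i,j}$ with $1\le i+j\le10$, and $s,t\le2m$, then
\[
|\chi G_{s,t}(z)-g_0|\le Cg\,w(z)\frac{|z|+\sqrt{s+t+1}}{\sqrt m}.
\]
\end{lemma}
\begin{pf}
By (\ref{heat}) and Lemma~\ref{harnack}, $G_{s,t}=D'^mG_{s,t+m}+\sum_{l<m}D'^le_l$ with $|e_l|\le C\tau gw$. So (\ref{ker}) gives
\[
|\partial(\chi G_{s,t})|\le Cgw(m^{-1/2}+\tau\sqrt m)\le Cgw/\sqrt m .
\]
Similarly $G_{0,0}=D^sD'^tG_{s,t}+O((s+t)\tau gw)$. Together these show that $KD\chi G_{0,0}(0)$ differs from $\chi G_{s,t}(0)$ by $O(g\sqrt{(s+t+1)/m})$. Exchanging $\chi$ with $KD$ and taking $(s,t)=(0,N)$ shows that it differs from $g_0$ by $O(g/\sqrt m)$. The derivative bound then covers $z\ne0$.
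\end{pf}

\begin{lemma}\label{step}
Take $\chi,s,t$ as in Lemma~\ref{regular}, and let $\mu$ be even with compact support. Let $\phi$ be a positive combination, with bounded total weight, of kernels $V_{i,j}$ with $i+j\ge(s+t+1)/10$. Then
\begin{align}
\av{\mu\xi_s\cdot(\chi\eta_t)^2}&=\av{\mu D\xi_{s+1}\cdot(\chi\eta_t)^2}+O(\tau^2[\mu]g),\label{one}\\
\av{\mu\xi_s\cdot\phi\xi_s\cdot\chi\eta_t}&=\av{\mu D\xi_{s+1}\cdot\phi D\xi_{s+1}\cdot\chi\eta_t}+hg_0\int\mu\cdot\phi+O(\tau^2[\mu]g\log k).\label{two}
\end{align}
Both left sides are $O(\tau[\mu]g)$. The mirror statements also hold, with $\xi$ and $\eta$ exchanged and $D,h$ replaced by $D',h'$.
\end{lemma}
\begin{pf}
Since $\phi\xi_s$ and $\chi\eta_t$ are $O(\rho)$, the bound on the left sides is (\ref{err}). Apply (\ref{row}) to row $A_s$. The conditional mean of $\xi_s$ is $\bar\xi=D\xi_{s+1}\cdot(1+O(\tau+\rho))$. With (\ref{err}) this proves (\ref{one}). It also shows that the product of conditional means gives the first term of (\ref{two}), up to $O(\tau^2\|\mu\|g)$.

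The conditional covariance of $\mu\xi_s(x)$ and $\phi\xi_s(x)$ is the sum over cells
\[
\sum_I\bar\xi(I)(1-\bar\xi(I))\int_I\mu(x-y)\,dy\int_I\phi(x-y)\,dy .
\]
As $\phi$ is bounded, dropping $\bar\xi^2$ costs $O(h\tau\|\mu\|g)$. Replacing the product of integrals by $h\int_I(\mu\cdot\phi)(x-y)\,dy$ costs $O(h^2\|\partial\mu\|g)$. The remaining contribution is exactly $h\int\mu\cdot\phi\cdot\chi G_{s,t}$. By Lemma~\ref{regular} and (\ref{ker}), this equals $hg_0\int\mu\cdot\phi+O(h\|\mu\|g/\sqrt m)$. Finally $h/\sqrt m=O(\tau^2\log k)$. For the mirror statements apply (\ref{row}) to $B_t$.
\end{pf}

\noindent\emph{Proof of Lemma~\ref{compare}.} We show that
\begin{equation}\label{goal}
P'(c)=\Delta g_0+O(\mathcal Eg).
\end{equation}
Since $g_0\ge0$ and $g=g_0+\varepsilon$, integration over $c$ then gives the lemma.

Several replacements can be made in terms that are cubic in $\xi,\eta$. We may replace $\lambda,\lambda'$ by $1$ and $\nu$ by $N$. A cell average of $K\xi$ or $K\eta$ differs from the function itself by $O(\rho/k)$. Also $|D\xi_0-VD\xi_0|$ is at most the convolution of $\xi_0$ with a measure of bounded support and mass $O(1/k)$. This is because $V$ spans $O(1)$ cells, and shifting $D$ by one cell changes only two atoms. The same holds for $D'\eta_t$. By (\ref{err}), each replacement has an error $O(\tau)$ times the bound (\ref{err}) for the cubic term.

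Consider first the dependence on $c$ through row $*$. Put $\alpha=\lambda D\xi_0$, and let $\beta$ be the cell average of $\nu K\eta_N$. Given the variables not touching $*$, there is no connection through $*$ with probability $\exp(-\sum_xf)$, where
\[
f=-\log\big[1-\kappa(1-e^{-(1+c)\alpha})(1-e^{-\beta})\big].
\]
This row therefore contributes $\E[\sum_x\partial_cf;\mathcal N]$ to $P'(c)$. Taylor expansion gives
\[
\partial_cf=\alpha\beta\Big[-1+\frac{\gamma(1-2c)}k+c\alpha+\frac\beta2+O(\rho^2+\rho/k)\Big].
\]
The contribution is thus
\begin{equation}\label{star}
\Big(-\lambda+\frac{\gamma(1-2c)}k\Big)g_0+c\av{(VD\xi_0)^2\cdot K\eta_N}+\frac N2\av{VD\xi_0\cdot(K\eta_N)^2}+O(\tau^2g).
\end{equation}

By Russo's formula, the bonds from $A_0$ to $B_0$ contribute $\av{K\xi_0\cdot\eta_0}$. To expand this, put $\chi=VD'$ and
\[
\phi_t=cKD'^t+\mathbf 1_{t\ge N}(1-c)KDD'^{t-N}.
\]
For even $\mu$ and $t<2m$ we have
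\begin{equation}\label{push}
\begin{split}
\av{\mu\xi_0\cdot\eta_t}={}&\lambda'\av{\mu D'\xi_0\cdot\eta_{t+1}}-\tfrac12\av{\mu\xi_0\cdot(\chi\eta_{t+1})^2}\\
&-\tfrac1N\av{\mu\xi_0\cdot\phi_t\xi_0\cdot\chi\eta_{t+1}}+O((t+1)\tau^2\|\mu\|g).
\end{split}
\end{equation}
This is (\ref{row}) for row $B_t$, with $\alpha$ replaced by $\phi_t\xi_0/N$ in the term $\alpha\beta$. To justify that replacement, take conditional means successively in the rows $B_{t-1},\dots,B_0$ and $*$. None of these rows affects the other factors $\mu\xi_0$ and $\beta$. In a row of $B$, the mean of $\xi$ is its incoming intensity up to $O(\rho^2)$. In row $*$ it is
\[
\kappa(1-e^{-(1+c)\alpha})e^{f-\beta}=(1-c)D\xi_0+O(\rho^2+\tau\rho).
\]
The intensity entering a cell of $B$ by rule (\ref{join}) is the cell average of $K\xi/\nu$. The two routes therefore produce the two terms of $\phi_t$. By (\ref{err}), each of the $O(t+1)$ steps costs $O(\tau^2\|\mu\|g)$.

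Apply (\ref{push}) for $t=0,\dots,N-1$ and add (\ref{star}). With $\Lambda=K(D'^N-D)$ this gives
\begin{equation}\label{sum}
P'(c)=\Big(\lambda'^N-\lambda+\frac{\gamma(1-2c)}k\Big)g_0+\frac cN\sum_{t<N}W_t+\frac12\sum_{t<N}Z_t+\lambda'^N\av{\Lambda\xi_0\cdot\eta_N}+O(\tau^2g),
\end{equation}
where
\begin{align*}
W_t&=\av{(VD\xi_0)^2\cdot K\eta_N}-\av{(KD'^t\xi_0)^2\cdot\chi\eta_{t+1}},\\
Z_t&=\av{VD\xi_0\cdot(K\eta_N)^2}-\av{KD'^t\xi_0\cdot(\chi\eta_{t+1})^2}.
\end{align*}

We evaluate these by iterating Lemma~\ref{step}. Let $\mu$ be a difference of two kernels $V_{i,j}$ with bounded indices. By (\ref{diff}), the errors in $m$ iterations and the term left at the end total at most
\[
Cg\Big(\tau^2\log k\sum_{s\le m}\frac1s+\frac\tau m\Big)=O(\mathcal Eg).
\]
In the second term of $W_t$, the mirror form of (\ref{one}) changes $\chi\eta_{t+1}$ into $VD'^{N-t}\eta_N$. Iterated $m$ times with $\mu=K-VD'^{N-t}$, it changes this into $K\eta_N$. Now factor the difference of squares and iterate (\ref{two}):
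\begin{equation}\label{W}
W_t=hg_0\sum_{s<m}\int\big(V_{s+1,0}(z)^2-V_{s+2,t}(z)^2\big)dz+O(\mathcal Eg).
\end{equation}
In the second term of $Z_t$, use the mirror form of (\ref{two}) to move $\eta_{t+1}$ to $\eta_N$. Use (\ref{one}) to change $KD'^t\xi_0$ into $VD\xi_0$. Then factor the difference of squares and iterate the mirror form of (\ref{two}):
\begin{equation}\label{Z}
Z_t=h'g_0\int\Big(\sum_{j<m}\big(V_{2,j}(z)^2-V_{0,N-t+j}(z)^2\big)-\sum_{i=1}^{N-t-1}V_{0,i}(z)^2\Big)dz+O(\mathcal Eg).
\end{equation}

For the last term of (\ref{sum}), apply (\ref{push}) for $N\le t<N+m$ with $\mu=\Lambda D'^{t-N}$. Then iterate (\ref{one}) and (\ref{two}) $m$ times on the cubic terms. The kernels that occur are $\Lambda D^sD'^{t-N}=V_{s+2,t}-V_{s+3,t-N}$, so the second case of (\ref{diff}) applies. The errors, divided by $g$, are of order
\[
\frac1{m^2}+\tau^2\sum_t\frac1t+\frac\tau m+\tau^2\log k\sum_{s,t}\frac1{(s+t)^2}=O(\mathcal E).
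\]
The first term bounds the remaining bilinear expression. The second comes from (\ref{push}) and from $\lambda'^t=1+O(t\tau)$. The third bounds the remaining cubic expressions, and the fourth comes from Lemma~\ref{step}. Thus
\begin{equation}\label{L}
\lambda'^N\av{\Lambda\xi_0\cdot\eta_N}=-\frac{hg_0}N\sum_{s,j<m}\int(\Lambda D^sD'^j)\cdot(\phi_ND^sD'^j)+O(\mathcal Eg).
\end{equation}

By the unweighted forms of (\ref{ker}) and (\ref{diff}), the summands in (\ref{W}), (\ref{Z}) and (\ref{L}) are $O(s^{-3/2})$, $O(j^{-3/2})$ and $O((s+j)^{-5/2})$. So the sums are bounded, and extending them to infinity costs $O(hg/\sqrt m)=O(\mathcal Eg)$. We may also replace $h'$ by $h/N^2$.

Let $X(\omega)$ and $Y(\omega)$ be the Fourier transforms of $D$ and $D'$. By Parseval's identity, the three contributions to (\ref{sum}) add up to $hg_0I(c)$, where
\begin{align*}
I(c)=\int\frac{d\omega}{2\pi}\hat V^2\bigg\{&\frac cN\sum_{t<N}\frac{X^2-X^4Y^{2t}}{1-X^2}+\frac{X^4-Y^2}{2N(1-Y^2)}\\
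&-\frac{X^4(Y^N-X)(cY^N+(1-c)X)}{N(1-X^2)(1-Y^2)}\bigg\}.
\end{align*}
Dominated convergence justifies summing the geometric series. At $\omega=0$ the numerators vanish to the order of the denominators, and $\hat V^2$ cancels the other zeros of the denominators.

The function $I(c)$ is affine, bounded, and independent of $\gamma$. Choose $\gamma=(I(1)-I(0))/2$, so that $I(c)+\gamma(1-2c)=I(1/2)$ for every $c$. At $c=1/2$ the terms containing $X^4$ cancel, because
\[
-(1-Y^{2N})+(1-X^2)-(Y^{2N}-X^2)=0 .
\]
This leaves
\[
I(1/2)=\frac1{4\pi}\int\hat V^2\Big(\frac{X^2}{1-X^2}-\frac{Y^2}{N(1-Y^2)}\Big)d\omega .
\]

Subtract $1/(\sigma^2\omega^2)$ from each of the two fractions, where $\sigma^2=(1-h^2)/12$ is the variance of $D$. We have $X\hat U_h=X_0:=\sin(\omega/2)/(\omega/2)$. Also $1-X^2\ge C^{-1}\min(1,d^2)$ and $|\hat U_h|\le d/|\omega|$, where $d$ is the distance from $\omega$ to $2\pi k\mathbb Z$. With Taylor's formula near $0$, this gives
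\[
\hat V^2\Big(\frac{X^2}{1-X^2}-\frac1{\sigma^2\omega^2}\Big)=O(\min(1,\omega^{-2})).
\]
For $k^{-1/3}\le|\omega|\le k^{1/3}$, the left side differs from $X_0^2/(1-X_0^2)-12/\omega^2$ by $O(k^{-4/3})$. The first fraction therefore contributes $b_0+O(k^{-1/3})$. The second is treated in the same way after rescaling $\omega$ by $h'k'=N^{-1/2}+O(k^{-2})$. Hence
\[
I(1/2)=b_0-b_0/\sqrt N+O(k^{-1/3}).
\]
So $hI(1/2)=b_0/k-Nb_0/k'+O(\tau^2)$. Since $\lambda'^N-\lambda=N\log\lambda'-\log\lambda+O(\tau^2)$, Eq.~(\ref{sum}) becomes (\ref{goal}).\hfill$\square$

\medskip\noindent\emph{Proof of the theorem.} Write $p_c=1-e^{-\lambda_c/k}$ and
\[
\Theta(k)=k^{2/3}(\log\lambda_c-b_0/k).
\]
By Lemma~\ref{rough}, $\lambda_c=1+O(\tau)$ and $\Theta$ is bounded. We claim that
\begin{equation}\label{cauchy}
|\Theta(k')-\Theta(k)|\le Ck^{-2/3}\log^4k .
\end{equation}
It suffices to show that $|\Delta|\le2C_1\mathcal E$ when both lattices are critical.

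At $p_c$, a site reaches on average at least one site of row $n$. Otherwise continuity and submultiplicativity would give extinction slightly above $p_c$. Thus $q_n(p_c)\ge1/(kn)$. Thinning the open bonds gives $q_n(p_c-3k^{-3})\ge e^{-\tau n}/(kn)$. Moreover, with superscripts naming the lattice,
\[
C^{-1}q^A_nq^B_{N(T-n)}\le P_n\le\min\big(q_n^A,\;Ckn\,q^B_{N(T-n)}\big).
\]

Suppose that $\Delta>2C_1\mathcal E$. Lower the bond probability of $B$ by $3k'^{-3}$. This changes $\Delta$ by $O(k^{-2})$, so Lemma~\ref{compare} gives $P_{2R}\ge P_{T-2R}-T\varepsilon$. Since $\tau R<2\log T$, the bounds above give $P_{T-2R}\ge T^{-C}$. But $\varepsilon\le T^{-\log k}$, and $P_{2R}\le e^{-\sqrt T}$ by Lemma~\ref{decay}. This is impossible for large $k$. If $\Delta<-2C_1\mathcal E$, lower the bond probability of $A$ by $3k^{-3}$ instead. The same contradiction follows with $P_{2R}$ and $P_{T-2R}$ exchanged. This proves (\ref{cauchy}).

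By (\ref{cauchy}) with $N=2$, the limit $\theta(x)=\lim_j\Theta(\lfloor2^{3j/2}x\rfloor)$ exists for every real $x>0$. Summing the errors gives
\[
\theta(x)=\Theta(k)+O(k^{-2/3}\log^4k)\qquad(k\le x<k+1).
\]
The function $\theta(x)$ is bounded, measurable and invariant under $x\mapsto2^{3/2}x$. By (\ref{cauchy}) with $N=3$ it is also invariant under $x\mapsto3^{3/2}x$. As a function of $\log x$ it has two incommensurate periods, so it equals a constant $\theta$ almost everywhere. Choosing such a point $x$ in $[k,k+1)$ gives
\[
\log\lambda_c=\theta k^{-2/3}+b_0/k+O(\mathcal E).
\]
Since $kp_c=\lambda_c-1/(2k)+O(\tau/k)$, Eq.~(\ref{main}) follows.

The inequality $1/\sin^2u\ge1/u^2+1/3$ shows that the integrand in (\ref{b}) is nonpositive, so $b<0$. As $kp_c\ge1$, Eq.~(\ref{main}) then forces $\theta>0$.\hfill$\square$

\medskip
To evaluate $b$, let $U$ be the uniform density on $[-\frac12,\frac12]$. Adding and subtracting $1/(e^{u^2/3}-1)$ in (\ref{b}) and expanding the geometric series gives
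\[
b=-\frac12+\frac12\sqrt{\frac3\pi}\,\zeta(\tfrac12)+\frac12\sum_{n\ge1}\Big(U^{*2n}(0)-\sqrt{\frac3{\pi n}}\Big)\approx-1.2606 .
\]
Thus $b$ is the zeta-regularized value of $\frac12\sum_{n\ge2}U^{*2n}(0)$, the divergent $d=1$ form of the sum of van der Hofstad and Sakai.

Table~\ref{tab} compares Eq.~(\ref{main}) with the thresholds reported for model~I in Ref.~\cite{SAH}. Without the term $b/k$, the apparent amplitude grows steadily with $k$. With this term, which has no fitted parameter, it is constant within the quoted errors for $k\ge6$. This suggests $\theta\approx1.60$, a numerical estimate that is not part of the theorem. We leave out the values reported for model~II, since those with $k\ge9$ violate the bound $kp_c\ge1$.

To conclude, $kp_c$ tends to $1$ for both parities of $k$, with a correction $\theta k^{-2/3}$ followed by the explicit term $b/k$. In particular, $p_c$ is not exactly proportional to $1/k$ or to $1/(k-1)$. We expect $\theta$ to be the suitably rescaled critical parameter of the equation of Mueller and Tribe \cite{MT}, and the logarithms in (\ref{main}) to be removable. Neither statement is proved here.

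\begin{table}[htpb]
\begin{tabular}{|c|c|c|c|}
\hline
$k$&$p_c$ from Ref.~\cite{SAH}&$k^{2/3}(kp_c-1)$&$k^{2/3}(kp_c-1-b/k)$\\
\hline
2&0.6447(2)&0.459&1.460(1)\\
4&0.3272(2)&0.778&1.572(2)\\
6&0.2121(3)&0.900&1.594(6)\\
8&0.1553(3)&0.970&1.600(10)\\
10&0.1220(2)&1.021&1.606(9)\\
12&0.0999(2)&1.042&1.593(13)\\
14&0.0846(3)&1.071&1.594(24)\\
\hline
\end{tabular}
\caption{\label{tab}Estimates of $\theta$ from published thresholds, without and with the term $b/k$. Parentheses show the published errors and their propagation.}
\end{table}

\end{document}
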